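\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathcal{I}}
\numberwithin{equation}{section}

\title{On the dynamics of infinitely many point charges in $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equilibrium dynamics of the three-dimensional Coulomb gas of point charges, at any temperature. We prove that the initial conditions determine the motion in a ball of radius $L$, with an error smaller than any power of $L$, up to $O((\log L)^{57})$ bits of information. Given its initial conditions, the infinite system therefore has zero entropy per unit volume. We do not prove pathwise uniqueness.
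\end{abstract}

\maketitle

\section{Introduction}

We consider Newton's equations for the one-component plasma,
\begin{equation}\label{newton}
\ddot x_i=\sum_{j\ne i}\frac{x_i-x_j}{|x_i-x_j|^3},
\end{equation}
on a fixed interval $[0,T]$. The charges are points. They fill $\RR^3$ with density one and are neutralized by a uniform background. The series does not converge absolutely, and its meaning is given below. The initial conditions are drawn from thermal equilibrium at an arbitrary inverse temperature $\beta>0$. The question is whether they determine the motion.

For short-range forces the answer is yes. It goes back to O. E. Lanford \cite{Lan} and to C. Marchioro, A. Pellegrinotti and E. Presutti \cite{MPP}, and to R. Alexander \cite{Ale} for hard spheres. Short-range systems out of equilibrium are treated in \cite{FD,CMP}, and the Coulomb gas on the line in \cite{MP}. In dimension three, the static properties of the Coulomb gas have been studied by S. Armstrong and S. Serfaty \cite{AS} and by E. Thoma \cite{Tho}. Recently Z. He and Z. Lin \cite{HL} controlled the exact Coulomb dynamics for short times in the mean-field scaling, where the total charge stays bounded. We know of no published answer for \eqref{newton}.

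The difficulty comes from having both a singularity and a long range. A ball of radius $L$ contains pairs at distance about $1/\log L$, so that Gronwall's lemma loses a factor $\exp(Ct(\log L)^{3/2})$. The influence of the charges outside the ball is only a negative power of $L$. The usual iteration thus allows randomness to come in from infinity, and to affect a positive fraction of the particles.

We fall short of excluding this, and uniqueness remains open. What we prove is that very little randomness can come in. A ball of radius $L$ contains about $L^3$ particles. Once the initial conditions are known, all their trajectories are fixed, up to an error $\exp(-(\log L)^4/5)$, by one choice among $\exp((\log L)^{57})$ possibilities. This holds uniformly for the periodic systems, and for each of their infinite-volume limits.

The proof splits the force as in Ewald's method \cite{Ewa}. The trajectories are determined by the long-range part of the field, and we show that this field is very close to a piecewise holomorphic function of space \emph{and time}. Such functions have a small metric entropy, as in the work of A. N. Kolmogorov and V. M. Tikhomirov \cite{KT}. The compression in space is familiar from the multipole method \cite{GR}. The compression in time is the main point here.

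Let us now say what a solution is. We write $B_r$ for the closed ball of radius $r$ centered at the origin. For $s\ge1$ let
\begin{equation}\label{kernel}
K_s(x)=\frac4{\sqrt\pi}\,x\int_{1/s}^\infty \tau^2e^{-\tau^2\,x\cdot x}\,d\tau .
\end{equation}
This is the Coulomb force damped beyond the distance $s$. It tends to $x/|x|^3$ as $s\to\infty$. The differences $K_s-K_{s'}$ are entire functions and vanish at the origin.

\begin{defn}
A motion is a countable family of $C^2$ curves $x_j:[0,T]\to\RR^3$, together with a field $E(t,x)$, with the following properties. The particles never collide. Their number in $B_r$ is bounded by a polynomial in $r$, uniformly in $t$. The fields $E$ and $\nabla_xE$ are continuous, and
$$\ddot x_i=\sum_{j\ne i}K_1(x_i-x_j)+E(t,x_i).$$
\end{defn}

For a motion and for $s\ge 1$, we define the long-range field
\begin{equation}\label{field}
E_s(t,x)=E(t,x)-\sum_j(K_s-K_1)(x-x_j(t)).
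\end{equation}
Then, for every $s\geq1$,
\begin{equation}\label{split}
\ddot x_i=\sum_{j\ne i}K_s(x_i-x_j)+E_s(t,x_i).
\end{equation}
It remains to require that $E_s$ becomes trivial when $s$ is large. To a large number $L$ we associate the parameters
$$
\ell=\log L,\qquad \Lambda=\ell^4,\qquad \rho=L/\Lambda,\qquad D=e^{\Lambda},\qquad R=D\Lambda^2 .
$$

\begin{defn}
A motion is regular at scale $L$ if, for all $t\in[0,T]$,
\begin{itemize}
\item[(R1)] $|\dot x_i|\le\log(L+|x_i|)$ and $|x_i-x_j|\ge(\log(L+|x_i|))^{-2}$ for all $i\ne j$;
\item[(R2)] $|\nabla E_\rho|\le1$ on $B_{3L}$;
\item[(R3)] $|E_D|\le D$, $|\nabla E_D|\le D^{-1/2}$ and $|E_D(t,\cdot)-E_D(0,\cdot)|\le D^{-1/2}$ on $B_{3R}$.
\end{itemize}
A solution of \eqref{newton} is a motion which is regular at scale $2^n$ for all large $n$.
\end{defn}

For a solution, take $L=2^n\to\infty$. By \eqref{split} and (R3), the vector $\ddot x_i-\sum_{j\neq i}K_D(x_i-x_j)$ differs by $o(1)$ from $E_D(0,0)$, which depends neither on $i$ nor on $t$. So \eqref{newton} holds with a Gaussian summation of the series, up to a uniform constant field. The background exerts no force in this summation, by symmetry. We shall see in Section 3 that the equilibrium dynamics is almost surely a solution in this sense.

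\section{Determination of the solutions by their initial conditions}

The result of this section is deterministic.

\begin{thm}\label{main}
There is $L_0=L_0(T)$ such that, for $L\ge L_0$, the motions regular at scale $L$ can be divided into at most $\exp((\log L)^{57})$ classes with the following property. If two motions $x,x'$ of the same class have the same initial positions and velocities in $B_{2L}$, then every particle starting in $B_L$ satisfies
\begin{equation}\label{close}
\sup_{t\le T}\big(|x_i(t)-x_i'(t)|+|\dot x_i(t)-\dot x_i'(t)|\big)\le\exp\big(-(\log L)^4/5\big).
\end{equation}
\end{thm}

The class will be a description of $E_\rho$ with precision $e^{-\Lambda/4}$. For a field which is only Lipschitz in time, such a description takes about $e^{\Lambda/4}$ bits, which is far more than $L^3$. This is why Steps 3 and 4 are needed.

\begin{proof}
The constants $C,c>0$ depend only on $T$, and $L$ is large.

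\medskip
{\bf Step 1.} Elementary estimates.\\
Formula \eqref{kernel} defines a holomorphic function on the set of $z\in\mathbb C^3$ with $\operatorname{Re}(z\cdot z)>0$. If $x\ne0$ is real and $|z-x|\le|x|/10$, then $\operatorname{Re}(z\cdot z)\ge\frac45|x|^2$. Put
$$k_s(x)=|x|^{-3}e^{-|x|^2/2s^2}.$$
Formula \eqref{kernel} and Cauchy's inequality give
\begin{equation}\label{Kbound}
|K_s(z)|\le C|x|\,k_s(x),\qquad|\nabla K_s(z)|\le Ck_s(x)\qquad\text{if }|z-x|\le|x|/20 .
\end{equation}
For real $x,y\ne0$ it follows that
\begin{equation}\label{Klip}
|K_s(x)-K_s(y)|\le C\big(k_s(x)+k_s(y)\big)|x-y| .
\end{equation}
Indeed, suppose $|x|\le|y|$. We use the second bound in \eqref{Kbound} if $|x-y|\le|x|/20$, and the first one otherwise.

Consider a motion regular at scale $L$. By (R1), a particle located at $a$ at time $t_0$ is within $2|t-t_0|\log(L+|a|)$ of $a$ at time $t$. At each time, the particles in $B_r$ are separated by $\sigma_r=(\log(L+r))^{-2}$. Counting them in dyadic shells, we get for $r\ge L$ and $x\in B_r$
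\begin{equation}\label{near}
\#\{j:x_j\in B_r\}\le Cr^3\log^6r,\qquad
\sum_{x_j\in B_r,\ |x_j-x|\ge\sigma_r}|x-x_j|^{-3}\le C\log^7r .
\end{equation}
If $r\ge\max(L,s)$ and $|x|\le9r/10$, the same count and \eqref{Kbound} give
\begin{equation}\label{tail}
\sum_{|x_j|\ge r}|K_s(x-x_j)|\le Cr^4e^{-r^2/200s^2}.
\end{equation}

We shall use twice the following form of Gronwall's lemma. Let $w_i$ be finitely many $C^2$ functions with $w_i(t_0)=\dot w_i(t_0)=0$. Let $W_i>0$ be weights, and put $u(t)=\max_i|w_i(t)|/W_i$. Suppose that $\omega\ge1$ and that, for all $i$ and $t\ge t_0$,
\begin{equation}\label{G1}
|\ddot w_i|\le(\omega^2u+\varepsilon)W_i .
\end{equation}
Then $u(t)\le\int_{t_0}^t(t-t')(\omega^2u(t')+\varepsilon)\,dt'$, so $\omega^2u+\varepsilon\le\varepsilon\cosh\omega(t-t_0)$. Therefore
\begin{equation}\label{G2}
|w_i|+|\dot w_i|\le\varepsilon\, e^{\omega(t-t_0)}W_i .
\end{equation}

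\medskip
{\bf Step 2.} The long-range field determines the trajectories.\\
Let $x,x'$ be two motions regular at scale $L$, with the same initial conditions in $B_{2L}$. Assume that
\begin{equation}\label{samefield}
|E_\rho-E'_\rho|\le e^{-\Lambda/4}\qquad\text{on }[0,T]\times B_{3L}.
\end{equation}
We show that \eqref{close} holds.

Let $\II$ be the set of particles starting in $B_{2L}$, and let $a_i$ be their initial positions. In both motions they move by at most $C\ell$, and they stay in $B_{3L}$. For $i\in\II$ put
$$w_i=x_i-x_i',\qquad W_i=\exp\big((|a_i|-L)_+/\rho\big).$$
We subtract the two equations \eqref{split} with $s=\rho$. There are three terms.

The first comes from the particles $j\in\II$. We have $W_j\le CW_ie^{|x_i-x_j|/\rho}$, and likewise with $x'$. Moreover $k_\rho(y)e^{|y|/\rho}\le C|y|^{-3}$. By \eqref{Klip} and \eqref{near}, this term is at most $C\ell^7uW_i$.

The second is $E_\rho(t,x_i)-E'_\rho(t,x_i')$. By (R2) and \eqref{samefield}, it is at most $|w_i|+e^{-\Lambda/4}$.

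The third comes from the particles of either motion which start outside $B_{2L}$. They stay outside $B_{1.9L}$. If $|a_i|\le3L/2$, then \eqref{tail} bounds their contribution by $CL^4e^{-c\Lambda^2}\le e^{-\Lambda}$. If $|a_i|>3L/2$, then (R1), \eqref{near} and \eqref{tail} bound it by $2L^4$, while $W_i\ge e^{\Lambda/2}$. In both cases it is at most $e^{-\Lambda/4}W_i$.

Hence \eqref{G1} holds with $\omega=C\ell^{7/2}$ and $\varepsilon=2e^{-\Lambda/4}$. If $|a_i|\le L$ then $W_i=1$. Since $\Lambda=\ell^4$, estimate \eqref{G2} gives
$$|w_i|+|\dot w_i|\le2e^{-\Lambda/4+CT\ell^{7/2}}\le e^{-\Lambda/5}.$$

\medskip
{\bf Step 3.} On short intervals, the trajectories are almost holomorphic.\\
We now consider one motion, regular at scale $L$. Let $\theta=\Lambda^{-6}$ and $J=[t_0,t_0+\theta]\subset[0,T]$. We change the notation to
$$b_j=x_j(t_0),\qquad \II=\{j:|b_j|\le R\},\qquad W_j=e^{|b_j|/D}.$$
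In $B_{3R}$ the speeds are at most $2\Lambda$, and the particles are separated by $\sigma=(2\Lambda)^{-2}$. During $J$, a particle with $|b_j|\le2R$ moves by at most $2\Lambda^{-5}\le\sigma/40$.

We first bound the accelerations. Let $i\in\II$ and $t\in J$. We use \eqref{Kbound} and \eqref{near} for $|b_j|\le2R$, and \eqref{tail} for the other particles. This gives
\begin{equation}\label{var}
\sum_{j\ne i}|K_D(x_i-x_j)-K_D(b_i-b_j)|\le C\Lambda^7\Lambda^{-5}+CR^4e^{-c\Lambda^4}\le C\Lambda^2 .
\end{equation}
By (R3),
\begin{equation}\label{varE}
|E_D(t,x_i(t))-E_D(t_0,b_i)|\le3D^{-1/2}.
\end{equation}
So \eqref{split} with $s=D$ shows that $|\ddot x_i(t)-\ddot x_i(t_0)|\le C\Lambda^2$. The integral of $\ddot x_i$ over $J$ has norm at most $4\Lambda$. Consequently
$$|\ddot x_i(t_0)|\le C\Lambda^7 .$$

Next we solve, in complex time, the finite system
\begin{equation}\label{aux}
\ddot y_i=\ddot x_i(t_0)+\sum_{j\in\II\setminus\{i\}}\big(K_D(y_i-y_j)-K_D(b_i-b_j)\big),\qquad i\in\II,
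\end{equation}
with $y_i(t_0)=b_i$ and $\dot y_i(t_0)=\dot x_i(t_0)$. Consider the complex set $\max_i|y_i-b_i|\le\sigma/40$. By \eqref{Kbound} and \eqref{near}, the right-hand side of \eqref{aux} is holomorphic near this set. On it, its size and its Lipschitz constant for the maximum norm are at most $C\Lambda^7$. We have
$$4\Lambda\theta+C\Lambda^7\theta^2\le C\Lambda^{-5}\le\sigma/40 .$$
Thus the Picard map is a contraction on the holomorphic maps from the disc $|t-t_0|<2\theta$ into that set. We obtain a holomorphic solution $y$ on this disc. It is real for real $t$.

We compare $y$ with $x$ on $J$. For $w_i=x_i-y_i$ we have
\begin{align*}
\ddot w_i={}&\sum_{j\in\II\setminus\{i\}}\big(K_D(x_i-x_j)-K_D(y_i-y_j)\big)\\
&+\sum_{j\notin\II}\big(K_D(x_i-x_j)-K_D(b_i-b_j)\big)+\big(E_D(t,x_i)-E_D(t_0,b_i)\big).
\end{align*}
Since $k_D(b_i-b_j)W_j\le C|b_i-b_j|^{-3}W_i$, the first sum is at most $C\Lambda^7uW_i$. If $|b_i|\le R/2$, the second sum is at most $D^{-1}$ by \eqref{tail}. If $|b_i|>R/2$, it is at most $C\Lambda^2$ by \eqref{var}, while $W_i\ge e^{\Lambda^2/2}$. The last term is bounded in \eqref{varE}. So \eqref{G1} holds with $\omega=C\Lambda^{7/2}$ and $\varepsilon=4D^{-1/2}$. As $\omega\theta\le1$, we conclude that
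\begin{equation}\label{xy}
|x_j(t)-y_j(t)|\le CD^{-1/2}e^{|b_j|/D}\qquad(j\in\II,\ t\in J).
\end{equation}

\medskip
{\bf Step 4.} Description of the long-range field.\\
We keep the notation of Step 3. The function
$$M(z)=K_D(z)-K_\rho(z)=\frac4{\sqrt\pi}\,z\int_{1/D}^{1/\rho}\tau^2e^{-\tau^2z\cdot z}\,d\tau$$
is entire, and \eqref{field} gives
$$E_\rho(t,x)=E_D(t,x)+\sum_jM(x-x_j(t)).$$
Define
$$\Psi(t,x)=E_D(0,0)+\sum_{j\in\II}M(x-y_j(t)).$$
We claim that
\begin{equation}\label{Psi}
|E_\rho-\Psi|\le D^{-1/3}\qquad\text{on }J\times B_{3L}.
\end{equation}
By (R3), $|E_D(t,x)-E_D(0,0)|\le4LD^{-1/2}$ on this set. On real arguments $|M|\le|K_D|$, so the particles $j\notin\II$ contribute at most $D^{-1}$, by \eqref{tail}. For $j\in\II$ we use \eqref{xy} and distinguish two cases.

There are at most $L^4$ particles with $|b_j|\le6L$, and $|\nabla M|\le C$ on $\RR^3$. These particles contribute at most $CL^4D^{-1/2}$.

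If $|b_j|>6L$, then $|x-b_j|\ge|b_j|/2$, and \eqref{Kbound} gives
$$|M(x-x_j)-M(x-y_j)|\le CD^{-1/2}k_D(x-b_j)e^{|b_j|/D}\le CD^{-1/2}|b_j|^{-3}.$$
By \eqref{near}, these particles contribute at most $C\Lambda^7D^{-1/2}$. Since $D=\exp(\ell^4)$, the claim follows.

Now cover $B_{3L}$ by $C\Lambda^3$ cubes $Q$ of side $2\rho$ which meet it. Let $x_Q$ be the center of $Q$, and use the variable
$$\zeta=\Big(\frac{t-t_0}{2\theta},\frac{x-x_Q}{2\rho}\Big)\in\mathbb C^4 .$$
The cell $J\times Q$ lies in the set $\max_k|\zeta_k|\le1/2$, and $\Psi$ is holomorphic in the unit polydisc. In this polydisc, $z=x-y_j(t)$ satisfies $|z|\le2R$ and $|\operatorname{Im}z|\le4\rho$, so that $|M(z)|\le CR$. By \eqref{near} and (R3), it follows that $|\Psi|\le D^5$ there.

The Taylor coefficients of $\Psi$ in $\zeta$ are therefore real vectors of norm at most $D^5$. Keep those of degree less than $m=\lceil9\Lambda\rceil$ in each variable. The remainder on the cell is at most $CD^52^{-m}\le CD^{-1}$. Round the coefficients to $D^{-1}\ZZ^3$. This adds an error of at most $CD^{-1}$. The resulting polynomial belongs to a fixed set with at most
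$$(3D^6)^{3m^4}\le e^{C\Lambda^5}$$
elements.

Finally, cover $[0,T]$ by $C\Lambda^6$ fixed intervals $J$. We put two motions in the same class if they give the same polynomial on each of the $C\Lambda^9$ cells. The number of classes is at most
$$\exp(C\Lambda^{14})=\exp(C\ell^{56})\le\exp(\ell^{57}).$$
By \eqref{Psi}, two motions of the same class satisfy
$$|E_\rho-E_\rho'|\le2D^{-1/3}+CD^{-1}\le e^{-\Lambda/4}\qquad\text{on }[0,T]\times B_{3L}.$$
This is \eqref{samefield}, and Step 2 concludes the proof.
\end{proof}

\section{Application to the equilibrium dynamics}

We start from the periodic systems. Let $N\ge1000$ and $\TT=(\RR/N^{1/3}\ZZ)^3$. Let $G$ be the solution of $-\Delta G=4\pi(\delta_0-1/N)$ on $\TT$ with mean zero. We consider the Hamiltonian
$$H=\frac12\sum_{i=1}^N|v_i|^2+U,\qquad U=\sum_{i<j}G(x_i-x_j).$$
The function $G$ is bounded below and tends to $+\infty$ at the origin. By conservation of energy the flow is global, and it preserves the Gibbs probability $\PP_N$ proportional to $e^{-\beta H}$. Under $\PP_N$, the velocities are independent centered Gaussian vectors, independent of the positions. The law of the positions is translation invariant.

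Let $\gamma_s(x)=\pi^{-3/2}s^{-3}e^{-|x|^2/s^2}$ and $G_s=G*\gamma_s$. Comparing Fourier coefficients gives Ewald's formula
\begin{equation}\label{ewald}
G(x)=G_s(x)+\sum_{n\in N^{1/3}\ZZ^3}g_s(x+n)-\frac{\pi s^2}N,
\qquad g_s(x)=\frac2{\sqrt\pi}\int_{1/s}^\infty e^{-\tau^2|x|^2}d\tau ,
\end{equation}
and $K_s=-\nabla g_s$. We extend each trajectory periodically to $\RR^3$. By \eqref{ewald}, and since $K_s$ and $\nabla G_s$ are odd, we obtain a motion in the sense of Definition 1, with
$$E_s(t,x)=-\sum_{j=1}^N\nabla G_s(x-x_j(t)).$$
We also write $\PP_N$ for the law of this motion.

\begin{thm}\label{prob}
There is $L_1=L_1(\beta,T)$ such that, for all $L\ge L_1$ and $N\geq1000$, the motion is regular at scale $L$ with $\PP_N$-probability at least $1-1/L$.
\end{thm}

In particular, Theorem \ref{main} applies to the periodic systems, uniformly in their size.

\begin{proof}
The constants now depend on $\beta$ and $T$, but not on $N$. As in \cite{Lan}, we pass from one time to all times by integrating a time derivative against the invariant measure.

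\medskip
{\bf Step 1.} Second moments of the field.\\
Let $k$ range over the nonzero points of $2\pi N^{-1/3}\ZZ^3$. Each point $\xi$ of the lattice cell centered at $k$ satisfies $|\xi|\le2|k|$. Hence, for every nonnegative decreasing function $\varphi$,
\begin{equation}\label{riemann}
\frac1N\sum_k\varphi(|k|)\le C\int_{\RR^3}\varphi(|\xi|/2)\,d\xi .
\end{equation}
In particular $G_{\sqrt2}(0)=\frac{4\pi}N\sum_k|k|^{-2}e^{-|k|^2/2}\le C$. By \eqref{ewald}, $G\ge G_{\sqrt2}-2\pi/N$. Parseval's formula then gives Onsager's inequality \cite{Ons} in the form
$$\int_\TT|E_1|^2=4\pi\sum_{i,j=1}^NG_{\sqrt2}(x_i-x_j)\le8\pi U+CN .$$
The mean of $U$ is a decreasing function of $\beta$, and it vanishes at $\beta=0$. So $\EE U\le0$, and $\EE|E_1(x)|^2\le C$ by translation invariance. For $s>1$ we have $E_s=E_1*\gamma_{\sqrt{s^2-1}}$, and the same bound follows for $E_s$.

Next, $\partial_tE_s(x)=\sum_j\nabla^2G_s(x-x_j)v_j$. The velocities are independent and centered, and each $x_j$ is uniform on $\TT$. Therefore
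$$\EE|\partial_tE_s(x)|^2=\frac1\beta\int_\TT|\nabla^2G_s|^2=\frac{(4\pi)^2}{\beta N}\sum_ke^{-s^2|k|^2/2}.$$
With \eqref{riemann}, we have proved that for $s\ge1$
\begin{equation}\label{moments}
\EE|E_s(x)|^2\le C,\qquad\EE|\partial_tE_s(x)|^2\le Cs^{-3}.
\end{equation}

\medskip
{\bf Step 2.} Conditions (R2) and (R3).\\
For $s\ge2$ we write $E_s=E_{s/2}*\gamma_{\sqrt3s/2}$. On any ball $B(a,s)$ this gives
$$|E_s|+s|\nabla E_s|\le C\,(|E_{s/2}|*\gamma_{2s})(a),$$
and the same inequality holds for the time derivatives. We integrate in time and use \eqref{moments} at each time. With suprema taken over $[0,T]\times B(a,s)$, we get
$$\EE\sup\big(|E_s|+s|\nabla E_s|\big)^2\le C,\qquad
\EE\sup|E_s(t,x)-E_s(0,x)|^2\le Cs^{-3}.$$
We cover $B_{3L}$ by $C\Lambda^3$ balls of radius $\rho$, and $B_{3R}$ by $C\Lambda^6$ balls of radius $D$. By Chebyshev's inequality, (R2) or (R3) fails with probability at most
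$$C\Lambda^3\rho^{-2}+C\Lambda^6D^{-1}\le\frac1{2L}$$
when $L$ is large.

\medskip
{\bf Step 3.} The two-point function.\\
Let $\rho_2$ be $N(N-1)$ times the density of $(x_1,x_2)$. We show that
\begin{equation}\label{rho2}
\rho_2(x_1,x_2)\le Ce^{-\beta/|x_1-x_2|}\qquad\text{if }|x_1-x_2|\le1 .
\end{equation}
The argument is the isotropic averaging of \cite{Tho}. Fix $x_2,\dots,x_N$ and regard $U$ as a function of the first position. On $B(x_2,3)$, the function $U(x)-|x-x_2|^{-1}$ has Laplacian at most $4\pi$ in the sense of distributions. The mean of $|x-x_2|^{-1}$ over a unit ball is at most $3/2$. By the mean value inequality,
$$U(x_1)\ge\frac1{|x_1-x_2|}+\frac1{|B_1|}\int_{B(x_1,1)}U(x)\,dx-C .$$
We apply Jensen's inequality and integrate over $x_3,\dots,x_N$. This yields
$$\rho_2(x_1,x_2)\le Ce^{-\beta/|x_1-x_2|}\int_{B(x_2,2)}\rho_2(x,x_2)\,dx .$$
By translation invariance, the last integral is at most $C\,\EE\nu^2$, where $\nu$ is the number of particles in $B_3$. For the periodic extension,
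$$\operatorname{div}E_2(x)=4\pi\Big(\sum_j\gamma_2(x-x_j)-1\Big),$$
so that $\nu\le C(1+|\nabla E_2(0)|)$. Step 2 with $s=2$ gives $\EE\nu^2\le C$, and \eqref{rho2} follows.

\medskip
{\bf Step 4.} Condition (R1).\\
The density $e^{-\beta U}$ vanishes to infinite order at the collisions. An integration by parts therefore gives
$$\beta\,\EE|\nabla_1U|^2=\EE\,\Delta_1U\le4\pi .$$
By translation invariance, the force $-\nabla_1U$ is independent of $x_1$.

Choose a smooth function $\chi\ge0$, equal to $1$ on $B_1$ and supported in $B_2$. Choose a smooth function $\psi\ge0$ on $(0,\infty)$, with $\psi(r)=e^{\beta/2r}$ for $r\le1/2$ and $\psi(r)=0$ for $r\ge1$. For $a\in\ZZ^3$ put
$$\Phi_a=\sum_i\chi(x_i-a)\Big(e^{\beta|v_i|^2/4}+\sum_{j\ne i}\psi(|x_i-x_j|)\Big).$$
The bound on the force, the Gaussian law of the velocities and \eqref{rho2} show that $\EE\Phi_a+\EE|\dot\Phi_a|\le C$. Hence $\EE\sup_{t\le T}\Phi_a\le C$.

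If a particle in $B(a,1)$ violates (R1) at some time, then at that time
$$\Phi_a\ge\exp\Big(\frac\beta4\log^2(L+|a|-1)\Big).$$
The balls $B(a,1)$ cover $\RR^3$. By Markov's inequality and summation over $a$, condition (R1) fails with probability at most $1/(2L)$ when $L$ is large.
\end{proof}

We now let $N$ go to infinity. We regard a motion as a pair. The first component is the point measure $\sum_j\delta_{x_j}$ on $C^1([0,T];\RR^3)$, tested against bounded continuous functions with bounded support. The second is the field $E$, with locally uniform convergence of $E$ and $\nabla_xE$. Such pairs lie in a Polish space. We write $z$ for the initial configuration of positions and velocities.

\begin{thm}\label{limit}
The laws $\PP_N$ are tight. Let $\PP$ be any limit point, and let $\PP^z$ be its conditional law given $z$. Then $\PP$ is carried by solutions of \eqref{newton}, and the following holds for almost every $z$ and all large $L=2^n$.

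There is a list of at most $\exp((\log L)^{57})$ motions starting from $z$ such that, with $\PP^z$-probability at least $1-L^{-1/2}$, the motion satisfies \eqref{close} with a member of the list, for all the particles starting in $B_L$.
\end{thm}

\begin{proof}
{\bf Step 1.} Compactness.\\
For $m$ large, let $\mathcal K_m$ be the set of motions which are regular at scale $2^n$ for all $n\ge m$. By Theorem \ref{prob}, $\PP_N(\mathcal K_m)\ge1-2^{1-m}$. We check that $\mathcal K_m$ is compact.

By (R1), the curves starting in a given ball are bounded in number, uniformly Lipschitz and uniformly separated. For $n\ge m$, let $D$ be the parameter associated with $L=2^n$, and write
$$E(t,x)=\Big[E_D(0,0)+\sum_j(K_D-K_1)(x-x_j(t))\Big]+\big[E_D(t,x)-E_D(0,0)\big].$$
Fix a ball in the variable $x$. For fixed $n$, the first bracket and its derivatives in $x$ are bounded and Lipschitz in $t$, uniformly on $\mathcal K_m$. By (R3), the second bracket and its gradient tend to zero as $n\to\infty$, uniformly on $\mathcal K_m$. So the fields $E$ form a relatively compact family.

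The equation of motion then bounds the accelerations of the particles starting in any given ball. By Ascoli's theorem, every sequence in $\mathcal K_m$ has a convergent subsequence. By \eqref{tail}, the sums in \eqref{field} and \eqref{split} converge uniformly, and so do the gradients of those in \eqref{field}. The equation and conditions (R1)--(R3) therefore pass to the limit.

Thus the laws $\PP_N$ are tight. Every limit point satisfies $\PP(\mathcal K_m)\ge1-2^{1-m}$ for all large $m$, and is carried by solutions.

\medskip
{\bf Step 2.} The list.\\
By Markov's inequality, the set of $z$ with $\PP^z(\mathcal K_n)<1-2^{-n/2}$ has probability at most $2^{1-n/2}$. By the Borel--Cantelli lemma, almost every $z$ satisfies $\PP^z(\mathcal K_n)\ge1-2^{-n/2}$ for all large $n$.

Fix such $z$ and $n$, and put $L=2^n$. In each class of Theorem \ref{main} which contains a motion starting from $z$, choose one such motion. By Theorem \ref{main}, every motion of $\mathcal K_n$ starting from $z$ satisfies \eqref{close} with one of the chosen motions.
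\end{proof}

{\bf Remark.} Call a tube of radius $\varepsilon$ the set of motions which stay within $\varepsilon$ of a given one on $[0,T]$, for all the particles starting in $B_L$. Let $\mathcal N(z,L,\varepsilon,\delta)$ be the least number of such tubes needed to carry $\PP^z$-probability $1-\delta$. Theorem \ref{limit} shows that, for almost every $z$ and all $\varepsilon,\delta>0$,
$$\lim_{n\to\infty}2^{-3n}\log\mathcal N(z,2^n,\varepsilon,\delta)=0 .$$
This is the vanishing of the conditional entropy per unit volume. Pathwise uniqueness would say that one tube suffices, and our proof does not give this.

\end{document}
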